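\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\B}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\title[Rigidity of cone angles]{Rigidity of cone angles on complex hyperbolic orbifolds of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lattices of Deligne--Mostow, Thurston and Couwenberg--Heckman--Looijenga are found by varying the cone angles of a complex hyperbolic structure until it becomes an orbifold. Ghazouani and Pirio asked whether moduli spaces of flat tori give new lattices in the same way. We study the method itself, with no assumption on the origin of the structures.

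We prove that for every lattice in $\PU(1,n)$ with $n\geq 14$, arithmetic or not, uniform or not, the holonomy of the complement of the mirrors is infinitesimally rigid. Hence the cone angles of a ball quotient of dimension at least $14$ cannot be varied. Counterexamples exist in dimension $8$. If only the angles along mirrors of order at least $3$ vary, then $n\leq 7$, and this bound is optimal.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{\bf Previous works}
\subsubsection{}
Let $a_1,\dots,a_{n+3}\in\,]0,1[$ have sum $2$. The flat spheres with curvatures $2\pi a_i$ at $n+3$ points are parametrized by $\mathcal M_{0,n+3}$, and their periods give this space a complex hyperbolic structure \cite{DM,Thu}. The metric completion is a cone manifold whose angles are affine functions of the $a_i$. When it is an orbifold, the holonomy group is a lattice in $\PU(1,n)$. This happens only for $n\leq 9$, and some of the lattices are non-arithmetic.

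\subsubsection{}
Other families of cone manifolds have been studied in the hope of finding more lattices. Couwenberg, Heckman and Looijenga \cite{CHL} attach one to each finite complex reflection group. Ghazouani and Pirio \cite{GP1,GP2}, building on Veech \cite{Vee}, obtain families in every dimension from flat tori: rescaling the curvatures deforms the structure on an algebraic leaf of Veech's foliation. They ask which of these structures have discrete holonomy, and whether new non-arithmetic lattices arise in this way.

Non-arithmetic lattices in $\PU(1,n)$ are still known only for $n\leq 3$, see \cite{Der,Yu}. Each family has been examined separately, which leaves open whether some other family could give lattices in large dimension. Kojima \cite[Problem 2]{Koj} asked for a general deformation theory of complex hyperbolic cone structures. We start from the lattice instead of the family and ask: {\it which ball quotients admit a variation of their cone angles?}

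\subsection{\bf Results}
\subsubsection{}
Let $n\geq2$, let $\B=\mathbb C\mathbb H^n$ and let $\Gamma\subset\PU(1,n)$ be a lattice. A {\bf mirror} is a complex hyperplane of $\B$ whose pointwise stabilizer in $\Gamma$ is non-trivial. The order of this stabilizer is the {\bf order} of the mirror. Let $\B^\circ$ be the complement of the mirrors and set
$$G=\pi_1^{\rm orb}(\B^\circ/\Gamma).$$
In Thurston's examples this is essentially a braid group of the sphere. It acts on $\mathfrak{su}(1,n)$ through the holonomy $G\to\Gamma$.

\begin{thm}\label{T:main}
If $n\geq 14$, then $H^1\big(G,\mathfrak{su}(1,n)\big)=0$ for every lattice $\Gamma\subset \PU(1,n)$.
\end{thm}

By Weil's criterion \cite{Wei}, the holonomy of $G$ is then locally rigid. This gives the

\begin{coro}\label{C:main}
Let $M$ be a connected orbifold of complex dimension $n\geq 14$ with a continuous family of complex hyperbolic structures. Assume that one of them identifies $M$ with the complement of a union of mirrors in a finite volume quotient $\B/\Gamma$. Then all nearby structures have the same holonomy up to conjugation.
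\end{coro}

The theorem fails for $n=8$ (\S\ref{S:examples}). When the angles along the mirrors of order $2$ stay fixed, we obtain the exact bound.

\begin{thm}\label{T:three}
Assume that a non-zero class of $H^1(G,\mathfrak{su}(1,n))$ vanishes on the small loops of $\B^\circ$ around the mirrors of order $2$. Then $n\leq 7$. Such a class exists for a lattice in $\PU(1,7)$.
\end{thm}

\subsubsection{}
Both proofs start from a constraint which holds in every dimension.

\begin{thm}\label{T:two}
If $H^1(G,\mathfrak{su}(1,n))\neq0$, then $\Gamma$ contains a finite complex reflection group of rank at least $n-1$ with at most two irreducible factors.
\end{thm}

\subsubsection{}
One might also try to change the cone angles by a finite amount, without going through a family. This is excluded for structures given by a {\bf logarithmic projective connection}, that is, with singularities of the kind used in \cite{CHL}. The definition is in \S\ref{S:log}.

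\begin{thm}\label{T:log}
If $n\geq 14$, every $\Gamma$-invariant projective connection on $\B$ with logarithmic poles along the mirrors is holomorphic.
\end{thm}

\subsubsection{}
These results are obstructions: we construct no new lattice, and we do not decide whether non-arithmetic lattices exist for $n\geq4$. We do not know whether Theorem \ref{T:main} holds for $9\leq n\leq13$. Corollary \ref{C:main} does not cover families in which a divisor has cone angle exactly $2\pi$ at the orbifold member (see \S\ref{S:other}), nor cone manifolds which have discrete holonomy without being orbifolds.

\subsection{\bf Organization of the paper}
{\bf Section 2} collects standard facts. In {\bf Section 3} we attach to a deformation a real weight on the mirrors, and prove linear relations between the average weights of orthogonal finite reflection subgroups. Two such subgroups with different averages can always be enlarged, until their common fixed set is a complex geodesic. {\bf Section 4} extends the main relation to this geodesic, where cusps have to be controlled.

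In {\bf Section 5} we prove Theorems \ref{T:three} and \ref{T:main}. For the latter, the relation forces more special points on the geodesic than its area allows. {\bf Section 6} contains the examples and the proof of Theorem \ref{T:log}.

\subsection{\bf Remarks, notes and references}
Theorem \ref{T:main} extends to $G$ the vanishing of $H^1(\Gamma,\mathfrak{su}(1,n))$, due to Weil \cite{Wei} and to Garland and Raghunathan \cite[Theorem 1.10]{GR}, which we use. It contrasts with the flexibility of cone angles in real dimension $3$ \cite{HK}.

The averages $\kappa(\m)$ below and the identity \eqref{E:schur} come from the Dunkl systems of \cite{CHL}. Our relations are higher-dimensional relatives of the proportionality equations of \cite{BHH}. Lemma \ref{L:quartic} is a quartic analogue of the quadratic identity satisfied by the roots of a reflective modular form at a cusp.

Stover and Toledo \cite{StT} show that a cyclic cover of a compact ball quotient branched along a smooth totally geodesic divisor is not a ball quotient. The model for dimension bounds is Vinberg's theorem on real reflection groups \cite{Vin}. For arithmetic ball quotients, related finiteness results follow from volume computations \cite{Mae,MO}. Our arguments use no arithmetic.

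\section{\bf Notations and preliminary material}

\subsection{\bf The ball}
\begin{itemize}
\item $V=\mathbb C^{n+1}$ carries a hermitian form $\langle\cdot,\cdot\rangle$ with $n$ positive squares and one negative square, and $\B$ is the set of negative lines.
\item The distance is given by $\cosh^2 d([x],[y])=|\langle x,y\rangle|^2/(\langle x,x\rangle\langle y,y\rangle)$.
\item $\omega$ is the Chern form of the tautological line bundle. A disc of radius $R$ in a complex geodesic has $\omega$-area $\sinh^2R$.
\item $\g$ is the real space of traceless self-adjoint endomorphisms of $V$. As a $\PU(1,n)$-module it is isomorphic to $\mathfrak{su}(1,n)$.
\item For a hyperplane $H$, we write $\alpha_H\in V$ for a unit normal, $P_H$ for the orthogonal projector onto $\mathbb C\alpha_H$, and $P_H^0=P_H-{\rm Id}/(n+1)\in\g$.
\item For a non-empty intersection $S$ of hyperplanes, $V_S\subset V$ is its linear span.
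\end{itemize}

\subsection{\bf Lattices}\label{S:lattices}
Our references for compactifications, including the non-arithmetic case, are \cite{HS,Mok,Mum}.
\begin{itemize}
\item $\Gamma'\subset\Gamma$ is a normal torsion-free subgroup of finite index whose parabolic elements are unipotent, and $X=\B/\Gamma'$.
\item Let $S$ be a non-empty intersection of mirrors. Its stabilizer $\Gamma'_S$ commutes with every reflection of $\Gamma$ fixing $S$, since the commutators lie in $\Gamma'$ and have fixed points.
\item $X_S=S/\Gamma'_S$ is a component of the fixed locus in $X$ of a subgroup of $\Gamma/\Gamma'$. It has finite volume, and there are finitely many such submanifolds.
\item The toroidal compactification $\overline X_S$ is obtained by adding disjoint abelian varieties with negative normal bundles. Contracting them gives a projective variety. So if $\dim S\geq2$, then $X_S$ contains compact curves through any point and in any direction.
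\item $\omega$ defines a class $\ell\in H^2(\overline X_S,\mathbb R)$ which vanishes on the boundary. Its degree on a curve not contained in the boundary is the $\omega$-area of the curve. The closure of a totally geodesic hypersurface has normal bundle of class $-\ell$.
\item A small enough horoball at a cusp meets only the mirrors through this cusp.
\end{itemize}

\subsection{\bf Finite complex reflection groups}
We use the Shephard--Todd classification, see \cite{LT}. We call {\bf classical} the groups $A_r=\mathfrak S_{r+1}$ and $G(m,p,r)$ with $m\geq 2$. In an orthonormal basis, the mirrors of $G(m,p,r)$ have normals $\varepsilon_i-\zeta\varepsilon_j$ with $\zeta^m=1$, and these have order $2$. When $p<m$ there are also the {\bf coordinate mirrors}, with normals $\varepsilon_i$.
\begin{enumerate}
\item[(G1)] An irreducible group of rank $\geq5$ is classical or is one of $G_{33}$, $G_{34}$, $E_6$, $E_7$, $E_8$. In these five groups, of rank $\leq8$, a product of two reflections has order $\leq3$. Every irreducible group of rank $\geq7$ has a parabolic subgroup $A_6$.
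\item[(G2)] Irreducible reflection subgroups of classical groups are classical. An irreducible parabolic subgroup of corank one is $A_{r-1}$ in $A_r$, and is $A_{r-1}$ or $G(m,p,r-1)$ in $G(m,p,r)$.
\item[(G3)] An irreducible group of rank $\geq3$ has a single class of mirrors, except for $G(m,p,r)$ with $p<m$, $G_{26}$ and $F_4$, which have two. If there is a single class, the mirrors have order $2$, except in $G_{25}$ and $G_{32}$, where they have order $3$. These are the only two with no mirror of order $2$. The group $G_{26}$ has no reflection subgroup $A_3$ or $H_3$.
\item[(G4)] $G_4$, $G_{25}$, $G_{32}$ have ranks $2,3,4$ and have $4,12,40$ mirrors. The reflections in two non-orthogonal mirrors generate a copy of $G_4$, in which the two mirrors are conjugate. The group $G_{32}$ has a parabolic subgroup $G_4\times\mathbb Z/3$.
\end{enumerate}

\section{\bf Balanced weights}

\subsection{\bf The weight of a deformation}
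A {\bf weight} is a $\Gamma$-invariant real function $H\mapsto\kappa_H$ on the set of mirrors. Since $P^0_H$ is a flat section of $\g$ over $X_H$, a weight defines a class
$$c(\kappa)=\sum_{H\bmod\Gamma'}\kappa_H\,[X_H]\otimes P_H^0\ \in H^2(X,\g).$$
We say that $\kappa$ is {\bf balanced} if $c(\kappa)=0$.

\begin{lemma}\label{L:cocycle}
Let $u:G\to\g$ be a cocycle and let $\gamma_H\in\pi_1(\B^\circ)$ be a small loop around the mirror $H$. Then $u(\gamma_H)=\kappa_HP_H^0$ for a balanced weight $\kappa$. If $\kappa=0$, then $u$ is a coboundary.
\end{lemma}

\begin{proof}
The kernel $\pi_1(\B^\circ)$ of $G\to\Gamma$ acts trivially on $\g$. So $u$ restricts to a $\Gamma$-equivariant homomorphism $H_1(\B^\circ)\to\g$, and $u(\gamma_H)$ commutes with the stabilizer of $H$. This stabilizer acts on $H$ as a lattice, hence irreducibly on $V_H$. Thus $u(\gamma_H)=\kappa_HP_H^0$, and $\kappa$ is invariant.

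Let $\Delta\subset X$ be the union of the $X_H$. In the exact sequence
\begin{equation}\label{E:exact}
H^1(X\setminus\Delta,\g)\longrightarrow H^2_\Delta(X,\g)\longrightarrow H^2(X,\g),
\end{equation}
the first map sends $u$ to the family of the $u(\gamma_H)$ and the second sends this family to $c(\kappa)$. Hence $c(\kappa)=0$.

If $\kappa=0$, then $u$ vanishes on $\pi_1(\B^\circ)$ and descends to $\Gamma$. It is a coboundary because $H^1(\Gamma,\g)=0$.
\end{proof}

For a family of cone structures, $\kappa_H$ is proportional to the logarithmic derivative of the cone angle along $H$. Until the end of Section 5, {\it $\kappa$ is a non-zero balanced weight}. We are free to replace it by $-\kappa$.

\subsection{\bf Blocks}
\subsubsection{}
A mirror is {\bf active} if $\kappa_H\neq0$. A {\bf flat} is a non-empty intersection of active mirrors. The reflections of $\Gamma$ in the active mirrors containing a flat $S$ generate a finite reflection group, which has exactly these mirrors. Its irreducible factors divide them into mutually orthogonal subsets, the {\bf blocks} of $S$.

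The {\bf type} and the {\bf rank} of a block $\m$ are those of its group, and $U_\m\subset V$ is the span of its normals. Irreducible parabolic subgroups correspond to blocks contained in $\m$. Set
$$\kappa(\m)=\frac1{\rk\m}\sum_{H\in\m}\kappa_H .$$
This takes finitely many values. By Schur's lemma,
\begin{equation}\label{E:schur}
\sum_{H\in\m}\kappa_H\,|\langle\alpha_H,\eta\rangle|^2=\kappa(\m)\qquad\text{for every unit vector }\eta\in U_\m .
\end{equation}

A {\bf pair} $(\m,\n)$ consists of the two blocks of a flat which has exactly two. This flat has dimension $n-\rk\m-\rk\n$. Replacing $\m$ or $\n$ by a smaller block gives again a pair. An {\bf extension} of $\m$ in the pair is a block $\m'\supset\m$ of rank $\rk\m+1$ such that $(\m',\n)$ is a pair. Extensions of $\n$ are defined in the same way.

\subsubsection{}
Let $D$ be a flat of codimension one in a flat $S$, with unit normal $e\in V_S$. The space $V_S^\perp$ is spanned by normals of active mirrors and has codimension one in $V_D^\perp$. So it contains $U_\p$ for all the blocks $\p$ of $D$ but one, which we denote by $\p_D$. This block consists of the active mirrors with $H\cap S=D$ together with some of the blocks of $S$, and $e\in U_{\p_D}$.

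Let $\m$ be a block of $S$ and let $\eta\in U_\m$ be a unit vector. From \eqref{E:schur} we get
\begin{equation}\label{E:new}
\sum_{H\cap S=D}\kappa_H|\langle\alpha_H,\eta\rangle|^2=
\begin{cases}\kappa(\p_D)-\kappa(\m)&\text{if }\m\subset\p_D,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
and
\begin{equation}\label{E:newe}
\sum_{H\cap S=D}\kappa_H|\langle\alpha_H,e\rangle|^2=\kappa(\p_D).
\end{equation}

\subsection{\bf Two linear relations}
In the next statement, sums are taken modulo $\Gamma'_S$.

\begin{prop}\label{P:rel}
Let $S$ be a flat of dimension $d\geq2$.
\begin{enumerate}
\item If $S$ is the flat of a pair $(\m,\n)$, there are $a>0$, $b\geq0$ and coefficients $\nu\geq0$ such that
\begin{equation}\label{E:R}
(a+b)\big(\kappa(\m)-\kappa(\n)\big)=\sum_{\m'}\nu_{\m'}\big(\kappa(\m')-\kappa(\m)\big)+\sum_{\n'}\nu_{\n'}\big(\kappa(\n)-\kappa(\n')\big),
\end{equation}
where $\m'$ and $\n'$ run over the extensions of $\m$ and of $\n$.
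\item If $S$ has a single block $\m$, there are $a>0$ and coefficients $\nu\geq0$ such that
\begin{equation}\label{E:T}
(d+1)\,a\,\kappa(\m)=\sum_{\m'}\nu_{\m'}\big(d\,\kappa(\m')-(d+1)\kappa(\m)\big)-\sum_{\mathfrak h}\nu_{\mathfrak h}\,\kappa(\mathfrak h),
\end{equation}
where $\m'$ runs over the blocks of rank $\rk\m+1$ containing $\m$, and $\mathfrak h$ over the blocks of rank one forming a pair with $\m$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Pi\in\g$ be invariant under $\Gamma'_S$. Restrict $c(\kappa)$ to $X_S$ and pair the coefficients with $\Pi$. Since $\Pi$ is traceless, this gives
\begin{equation}\label{E:class}
-\Big(\sum_{H\supset S}\kappa_H\tr(P_H\Pi)\Big)\,[\omega]+\sum_D\Big(\sum_{H\cap S=D}\kappa_H\tr(P_H\Pi)\Big)[X_D]=0
\end{equation}
in $H^2(X_S,\mathbb R)$, where $D$ runs over the flats of codimension one in $S$. Choose a compact irreducible curve $C\subset X_S$ contained in no $X_D$. Evaluate \eqref{E:class} on $C$, and set $a=\int_C\omega>0$ and $\nu_{\p_D}=X_D\cdot C\geq0$.

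For (1), take $\Pi=P_{H_1}-P_{H_2}$ with $H_1\in\m$ and $H_2\in\n$. By \eqref{E:schur}, the first bracket is $\kappa(\m)-\kappa(\n)$. By \eqref{E:new}, the coefficient of $[X_D]$ is
$$\kappa(\p_D)-\kappa(\m),\qquad \kappa(\n)-\kappa(\p_D),\qquad \kappa(\n)-\kappa(\m)\qquad\text{or}\qquad 0,$$
according as $\p_D$ contains only $\m$, only $\n$, both or neither. This is \eqref{E:R}, with $b$ the sum of the $\nu_{\p_D}$ in the third case.

For (2), take $\Pi=(d+1)P_{H_1}-Q$, with $H_1\in\m$ and $Q$ the orthogonal projector onto $V_S$. The first bracket is $(d+1)\kappa(\m)$. If $H\cap S=D$, then $\tr(P_HQ)=|\langle\alpha_H,e\rangle|^2$. So \eqref{E:new} and \eqref{E:newe} give \eqref{E:T}.
\end{proof}

\subsection{\bf Enlarging a pair}
If $\kappa(\m)>\kappa(\n)$, some term on the right of \eqref{E:R} is positive. Repeating this observation gives the

\begin{coro}\label{C:grow}
Let $(\m,\n)$ be a pair with $\kappa(\m)>\kappa(\n)$ and $\rk\m+\rk\n\leq n-1$. One can reach a pair of total rank $n-1$ by steps of the following two kinds: replace the first block by an extension with larger $\kappa$, or replace the second block by an extension with smaller $\kappa$.
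\end{coro}

By Lemma \ref{L:cocycle}, Theorem \ref{T:two} follows from the

\begin{prop}\label{P:two}
Some flat of dimension $\leq1$ has at most two blocks.
\end{prop}

\begin{proof}
If the two blocks of some pair have different values of $\kappa$, then either this pair has total rank $n$ or Corollary \ref{C:grow} applies. Assume now that they always have the same value. Choose a block $\m$ with $|\kappa(\m)|$ maximal, and change the sign of $\kappa$ so that $\kappa(\m)>0$. Suppose that $\rk\m\leq n-2$. In \eqref{E:T} we have $\kappa(\m')\leq\kappa(\m)$ and $\kappa(\mathfrak h)=\kappa(\m)$. So the right side is $\leq0$ while the left side is positive. Hence $\rk\m\geq n-1$.
\end{proof}

\section{\bf The relation on a complex geodesic}

In this section $(\m,\n)$ is a pair whose flat $S$ has dimension one, and both blocks have rank $\geq3$. If $X_S$ has cusps, \eqref{E:class} says nothing. We show that \eqref{E:R} still holds under a positivity assumption.

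\subsection{\bf A quartic identity at a cusp}
Let $v\in V_S$ be an isotropic vector representing a cusp of $X_S$, and identify $v^\perp/\mathbb Cv$ with $U=U_\m\oplus U_\n$. A mirror $H$ through $v$ has a unit normal $\bar\alpha_H+\lambda v$ with $\bar\alpha_H\in U$. We call $\bar\alpha_H$ its {\bf direction}.

The boundary component of $\overline X$ at $v$ is a quotient of $U$ by a lattice, and $H$ cuts it in a translate of a subtorus. The class of this divisor is a positive multiple of the class of the hermitian form $|\langle\xi,\bar\alpha_H\rangle|^2$. Let $w_H$ be this multiple times $\kappa_H$. For $\xi,\eta\in U$ set
$$q(\xi,\eta)=\sum_H w_H\,|\langle\xi,\bar\alpha_H\rangle|^2|\langle\eta,\bar\alpha_H\rangle|^2,\qquad g(\xi)=\frac1{n+1}\sum_Hw_H\,|\langle\xi,\bar\alpha_H\rangle|^2,$$
where $H$ runs over the active mirrors through $v$, modulo $\Gamma'_v$.

\begin{lemma}\label{L:quartic}
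There is a constant $c$ such that $q(\xi,\eta)=g(\xi)+g(\eta)+c$ for all orthogonal unit vectors $\xi,\eta\in U$.
\end{lemma}

\begin{proof}
Let $N$ be the Heisenberg group at $v$. Its Lie algebra is spanned by a central element $Z$ and the skew-adjoint maps $Y_\xi:z\mapsto\langle z,v\rangle\xi-\langle z,\xi\rangle v$ for $\xi\in U$. The bracket $[Y_\xi,Y_{i\xi}]$ is a fixed multiple of $|\xi|^2Z$.

Identify $N$ with a small horosphere at $v$, using a base point on $S$. Trivialize the flat bundle $\g$ over the compact manifold $\Gamma'_v\backslash N$ by $(x,A)\mapsto{\rm Ad}(x^{-1})A$. Along a mirror $H$, the section $P^0_H$ then becomes the constant traceless projector $\bar P^0_H$ attached to $\bar\alpha_H$.

The current $\sum\kappa_H[H]\otimes\bar P_H^0$ on $\Gamma'_v\backslash N$ is exact, since it represents the restriction of $c(\kappa)$. Average its coefficients in a left-invariant coframe. Left-invariant vector fields preserve the Haar measure, so averaging commutes with the differential. We obtain an invariant $2$-form $\Omega$ and a linear map $\beta:{\rm Lie}(N)\to\g$ with
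$$\Omega(Y,Y')=[Y,\beta(Y')]-[Y',\beta(Y)]-\beta([Y,Y']).$$
Moreover $\Omega(Y_\xi,Y_{i\xi})=\sum w_H|\langle\xi,\bar\alpha_H\rangle|^2\bar P^0_H$, up to a fixed non-zero factor.

If $\eta\in U$ is orthogonal to $\xi$, then $Y_\xi\eta=Y_{i\xi}\eta=0$. As these maps are skew-adjoint, $\langle[Y_\xi,A]\eta,\eta\rangle=\langle[Y_{i\xi},A]\eta,\eta\rangle=0$ for every $A$. Computing $\langle\Omega(Y_\xi,Y_{i\xi})\eta,\eta\rangle$ in two ways gives
$$q(\xi,\eta)-g(\xi)=h(\eta),$$
where $h(\eta)$ is a fixed multiple of $\langle\beta(Z)\eta,\eta\rangle$. Since $q$ is symmetric, $h-g$ takes the same value on any two orthogonal unit vectors. Since $\dim U\geq3$, it is constant on the unit sphere.
\end{proof}

\subsection{\bf Vanishing of the boundary terms}
We say that the pair $(\m,\n)$ is {\bf positive} in either of the following cases:
\begin{enumerate}
\item[(a)] each of $\m$ and $\n$ contains a block of type $A_3$ with positive weights;
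\item[(b)] no active mirror has order $2$, and the weights of $\m$ and $\n$ are positive.
\end{enumerate}

\begin{lemma}\label{L:neutral}
If the pair is positive, then $g$ is constant on the unit sphere of $U$.
\end{lemma}

\begin{proof}
The reflections in the active mirrors through $v$ act on $U$ through a finite reflection group $W$, which preserves $g$ and contains the groups of $\m$ and $\n$. If $W$ is irreducible we are done. Otherwise $W=W_1\times W_2$, with irreducible factors acting on $U_\m$ and $U_\n$, and $g$ takes constant values $g_1$ and $g_2$ on their unit spheres.

Each direction lies in $U_\m$ or in $U_\n$, so $q=0$ on $U_\m\times U_\n$. Lemma \ref{L:quartic} gives $c=-g_1-g_2$. Hence $q=g_1-g_2$ on all orthonormal couples in $U_\m$, and $q=g_2-g_1$ on those in $U_\n$. By symmetry, it suffices to prove that the first value is $\geq0$.

Consider case (a), and take two mirrors $H',H''$ at angle $\pi/3$ in the given block $A_3\subset\m$. By (G3), $W_1\neq G_{26}$, and the mirrors of $W_1$ in the class of $\bar\alpha_{H'}$ have order $2$. Let $H$ be an active mirror through $v$ whose direction is in this class. After moving $H$ by reflections of $\Gamma$ which fix $v$, it has the direction of $H'$. Then $H$ meets $H''$, and their reflections generate $\mathfrak S_3$. So $H$ is conjugate to $H''$ and $\kappa_H>0$. By (G3) there are three possibilities.
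\begin{itemize}
\item $W_1$ has one class of mirrors. Then every term of $q$ on $U_\m$ is $\geq0$.
\item $W_1=G(m,p,r)$ with $p<m$. The class considered is that of the non-coordinate mirrors. Only these contribute to $q(\varepsilon_1,\varepsilon_2)$, which is therefore $\geq0$.
\item $W_1=F_4$. The directions can be chosen real. Take real orthonormal vectors $e_1,e_2$, and let $x,y$ be their products with a direction. For the couples $(e_1,e_2)$, $(e_1\pm e_2)/\sqrt2$ and $(e_1\pm ie_2)/\sqrt2$, this direction contributes $x^2y^2$, $(x^2-y^2)^2/4$ and $(x^2+y^2)^2/4$. The third is the sum of the first two, so the constant value of $q$ is $0$.
\end{itemize}

In case (b), $W_1$ is $G_{25}$ or $G_{32}$. The same conjugation argument, with $G_4$ in place of $\mathfrak S_3$, shows that every term of $q$ on $U_\m$ is $\geq0$.
\end{proof}

\begin{prop}\label{P:curve}
If the pair is positive, then \eqref{E:R} holds with $a$ the $\omega$-area of $X_S$ and with all the coefficients $\nu$ equal to $1$.
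\end{prop}

\begin{proof}
Take $H_1\in\m$ and $H_2\in\n$, with unit normals $\eta_1$ and $\eta_2$. Consider \eqref{E:class} on the larger flat $T=H_1\cap H_2$, with $\Pi=P_{H_1}-P_{H_2}$. Replacing $[\omega]$ by $\ell$ and each divisor by its closure, we get a class $R\in H^2(\overline X_T,\mathbb R)$ which vanishes on $X_T$. Hence $R=\sum b_E[E]$, where $E$ runs over the boundary components.

Suppose that $E$ meets $\overline X_S$, at a cusp $v$. The tangent space of $E$ is $U\cap\eta_1^\perp\cap\eta_2^\perp$. The class $R|_E$ is that of the hermitian form whose value on a unit vector $\xi$ of this space is
$$q(\xi,\eta_1)-q(\xi,\eta_2)=g(\eta_1)-g(\eta_2)=0,$$
by Lemmas \ref{L:quartic} and \ref{L:neutral}. The normal bundle of $E$ is negative, so $b_E=0$. It follows that $R\cdot\overline X_S=0$.

We now compute this intersection number term by term. A mirror containing $S$ contributes $-a\,\kappa_H\tr(P_H\Pi)$. The other mirrors meet $\overline X_S$ transversally and only at interior points. Using \eqref{E:schur} and \eqref{E:new} as in the proof of Proposition \ref{P:rel}, we obtain \eqref{E:R}.
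\end{proof}

\section{\bf The dimension bounds}

\subsection{\bf Mirrors of order at least three}
We prove the bound in Theorem \ref{T:three}. By Lemma \ref{L:cocycle} we may assume that no active mirror has order $2$. Suppose that $n\geq8$.

By (G3), the blocks of rank $\geq3$ have type $G_{25}$ or $G_{32}$. Proposition \ref{P:two} gives a block of rank $\geq4$, hence of type $G_{32}$. We may assume that the common weight $k$ of its mirrors is positive. By (G4) it contains a pair of types $G_4$ and $\mathbb Z/3$, with $\kappa$ equal to $2k$ and $k$.

Corollary \ref{C:grow} enlarges this to a pair $(\m,\n)$ with $\kappa(\m)>\kappa(\n)$ and total rank $n-1\geq7$. Each rank is at most $4$, hence at least $3$, and all the mirrors of $\m$ and $\n$ have weight $k$. The values of $\kappa$ for the types $G_{25}$ and $G_{32}$ are $4k$ and $10k$. So $\m$ has type $G_{32}$ and $\n$ has type $G_{25}$.

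This pair is positive, so \eqref{E:R} holds by Proposition \ref{P:curve}. But $\m$ has no extension, and every extension of $\n$ has $\kappa=10k>\kappa(\n)$. The left side of \eqref{E:R} is positive and the right side is $\leq0$, a contradiction. \qed

\subsection{\bf The general case}
By Lemma \ref{L:cocycle}, Theorem \ref{T:main} follows from the

\begin{thm}\label{T:weights}
If there is a non-zero balanced weight, then $n\leq13$.
\end{thm}

The rest of this section is the proof. We assume that $n\geq14$.

\subsubsection{}
By Proposition \ref{P:two} there is a block of rank $\geq7$, and by (G1) it contains a block of type $A_6$. After a change of sign, the mirrors of the latter have weight $2\mu>0$. The number $\mu$ is now fixed.

A {\bf $\mu$-block} is a block with two mirrors of weight $2\mu$ which carry reflections of order $2$ generating $\mathfrak S_3$. In a $\mu$-block of type $G(m,p,r)$ with $r\geq3$, the non-coordinate mirrors have weight $2\mu$. Let $s$ be the weight of the coordinate mirrors, with $s=0$ if $p=m$. Counting mirrors gives, for classical $\mu$-blocks,
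\begin{equation}\label{E:values}
\kappa(A_r)=(r+1)\mu,\qquad \kappa\big(G(m,p,r)\big)=m(r-1)\mu+s.
\end{equation}

\begin{lemma}\label{L:down}
Let $\n\subset\n'$ be $\mu$-blocks with $\rk\n'=\rk\n+1$ and $\kappa(\n')<\kappa(\n)$. Then either $\n'$ has type $G_{26}$ or $F_4$, or $\n$ has type $A$ and $\n'$ has type $G(m,p,r)$ with $p<m$.
\end{lemma}

\begin{proof}
Let $\eta$ be the unit normal of one of the two mirrors which make $\n$ a $\mu$-block. By \eqref{E:schur}, some mirror in $\n'\setminus\n$ has negative weight and is not orthogonal to $\eta$. So $\n'$ has two classes of mirrors, and (G3) applies. If $\n'$ has type $G(m,p,r)$, then $\eta$ is proportional to some $\varepsilon_i-\zeta\varepsilon_j$, and the negative mirror has normal $\varepsilon_i$ or $\varepsilon_j$. A parabolic subgroup $G(m,p,r-1)$ with a mirror of normal $\eta$ has both these coordinate mirrors. By (G2), $\n$ has type $A$.
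\end{proof}

The block $A_6$ contains a pair of types $(A_3,A_2)$, with $\kappa$ equal to $4\mu$ and $3\mu$. Enlarge it by Corollary \ref{C:grow}. By Lemma \ref{L:down}, the second block is no longer of type $A$ after its first step, so its rank stays $\leq4$. The first block therefore reaches rank $\geq n-5\geq9$. It is then classical and contains a $\mu$-block of type $A_8$. In particular, {\it there is a pair of $\mu$-blocks of types $(A_4,A_3)$}.

\subsubsection{}
Let $\mathcal N$ be the set of $\mu$-blocks $\n$ of type $A_3$ or $G(m,p,4)$ which belong to a pair $(\m,\n)$, where $\m$ is a $\mu$-block with $\kappa(\m)>\kappa(\n)$. We have just seen that $\mathcal N$ contains a block of type $A_3$. Fix $\n\in\mathcal N$ with $\kappa(\n)$ minimal. Then
$$\kappa(\n)\leq4\mu\qquad\text{and}\qquad r:=n-1-\rk\n\geq9 .$$

Call {\bf partner} a $\mu$-block $\m$ such that $(\m,\n)$ is a pair and $\kappa(\m)>\kappa(\n)$.

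\begin{lemma}\label{L:partner}
Let $\m$ be a partner. No extension $\n'$ of $\n$ in the pair $(\m,\n)$ has $\kappa(\n')<\kappa(\n)$. Moreover, $\m$ is classical and is contained in a partner of rank $\geq r$.
\end{lemma}

\begin{proof}
Suppose that $\kappa(\n')<\kappa(\n)$. Since $F_4$ has no parabolic subgroup $A_3$, Lemma \ref{L:down} shows that $\n$ has type $A_3$ and that $\n'$ has type $G(m,p,4)$. Then $\n'\in\mathcal N$, against the choice of $\n$.

So if $\rk\m\leq r$, the steps of Corollary \ref{C:grow} only enlarge $\m$, and they end with a partner of rank $r$. A block of rank $\geq9$ is classical by (G1), and so is $\m$ by (G2).
\end{proof}

\subsubsection{}
Thus some classical $\mu$-block of rank $r$ forms a pair with $\n$. Choose such a block $\m$, of type $G(m,p,r)$ if there is one, and of type $A_r$ otherwise. Set $\delta=m\mu$ in the first case and $\delta=\mu$ in the second.

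By (G2) and this choice, every extension $\m'$ of $\m$ has type $G(m,p,r+1)$ in the first case and $A_{r+1}$ in the second. By \eqref{E:values},
\begin{equation}\label{E:step}
\kappa(\m')-\kappa(\m)=\delta.
\end{equation}
We claim that
\begin{equation}\label{E:gap}
\kappa(\m)-\kappa(\n)\geq(r-4)\delta\geq5\delta .
\end{equation}
For the type $A_r$ this follows from $\kappa(\n)\leq4\mu$. A block of type $G(m,p,r)$ with $r\geq9$ contains a pair $(\m_0,\n_0)$ of types $A_4$ and $G(m,p,4)$. If we had $\kappa(\n_0)<\kappa(\n)$, then $\kappa(\n_0)<5\mu=\kappa(\m_0)$, so $\n_0$ would belong to $\mathcal N$, against minimality. Hence $\kappa(\n_0)\geq\kappa(\n)$, and \eqref{E:values} gives \eqref{E:gap}.

In particular $\m$ is a partner. The flat $S$ of $(\m,\n)$ is a complex geodesic and the pair is positive. Each extension of $\m$ determines a point of $S$. We call these points {\bf special}. Let $\sigma$ be their number modulo $\Gamma'_S$, and let $a$ be the $\omega$-area of $X_S$. Proposition \ref{P:curve}, Lemma \ref{L:partner}, \eqref{E:step} and \eqref{E:gap} give
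\begin{equation}\label{E:many}
\sigma\geq5a .
\end{equation}

\subsubsection{}
We now show that the special points are too far apart for \eqref{E:many} to hold.

\begin{lemma}\label{L:sep}
Two distinct special points are at a distance $d$ with $\cosh d>1.48$.
\end{lemma}

\begin{proof}
Set $t=0$ if $\m$ has type $G(m,p,r)$, and $t=1/(r+1)\leq1/10$ if it has type $A_r$. In both cases there are vectors $\varepsilon_i\in U_\m$ with $\langle\varepsilon_i,\varepsilon_j\rangle=\delta_{ij}-t$, whose differences are normals of mirrors of $\m$. For the type $A_r$ they are the projections of the usual basis vectors.

The extension attached to a special point belongs to the same series as $\m$. So there is $x\in V_S$, orthogonal to this point and with $\langle x,x\rangle=1+t$, such that each $x-\varepsilon_i$ is the normal of a mirror of order $2$ and weight $2\mu$. Let $x$ and $y$ be the vectors attached to the two points. Then $|\langle x,y\rangle|=(1+t)\cosh d$. Consider the four normals
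$$\varepsilon_1-\varepsilon_3,\qquad x-\varepsilon_1,\qquad y-\varepsilon_2,\qquad \varepsilon_2-\varepsilon_4 .$$
They have square norm $2$ and are orthogonal to $U_\n$. Two of them which are not consecutive are orthogonal. After multiplication by complex numbers of modulus one, the products of consecutive ones are $-1$, $-c$, $-1$, where
$$c=|\langle x,y\rangle-t|\geq(1+t)\cosh d-t>1 .$$
If $c\geq\sqrt3$, then $\cosh d\geq(\sqrt3-t)/(1+t)>1.48$. We assume that $c<\sqrt3$ and derive a contradiction.

The Gram matrix of the first three normals has determinant $6-2c^2>0$ and is positive definite. So their mirrors meet in $\B$, and their reflections generate a finite real irreducible group of rank $3$. Since $c>1$, either this group is $H_3$, or $c=\sqrt2$. In the second case the four normals are simple roots of $F_4$. Let $W_0$ be the resulting group, $H_3$ or $F_4$.

The mirrors of $W_0$ and those of $\n$ meet in a flat, which has at most two blocks. It cannot have only one: by (G1) and (G2), no irreducible group of rank $\geq6$ has $W_0$ as a reflection subgroup. So we get a pair $(\p,\n)$, where the group of $\p$ contains $W_0$ and has the same rank.

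This group is not classical, by (G2). By (G3), either it has a single class of mirrors or it equals $W_0=F_4$. In both cases all its mirrors have weight $2\mu$. There are at least $15$ of them in rank $3$ and at least $24$ in rank $4$, so $\kappa(\p)\geq10\mu>\kappa(\n)$. Thus $\p$ is a partner which is not classical, contrary to Lemma \ref{L:partner}.
\end{proof}

Define $d_0$ by $\cosh d_0=1.48$. The discs of radius $d_0/2$ around the special points are disjoint, and $\Gamma'_S$ permutes them freely. Each has $\omega$-area $\sinh^2(d_0/2)=0.24$. Hence $0.24\,\sigma\leq a$, which contradicts \eqref{E:many}. This proves Theorem \ref{T:weights}, and Theorem \ref{T:main} with it. \qed

\section{\bf Miscellanea}

\subsection{\bf Examples in dimensions seven and eight}\label{S:examples}
The curvatures $(\frac16,\dots,\frac16,\frac13)$ on $11$ points satisfy Mostow's half-integrality condition \cite{Mos,Thu}. They identify $\mathcal M_{0,11}/\mathfrak S_{10}$ with the complement of a union of mirrors in a ball quotient of dimension $8$. The two collision divisors have cone angles $2\pi(\frac12-\frac16)=2\pi/3$ and $2\pi(1-\frac16-\frac13)=\pi$. The curvatures $(x,\dots,x,2-10x)$ with $x$ near $1/6$ deform the holonomy, and the first angle becomes $2\pi(\frac12-x)$. Hence $H^1(G,\g)\neq0$.

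In the same way, $(\frac16,\dots,\frac16,\frac12)$ on $10$ points gives a deformable quotient of dimension $7$. Both collision divisors have cone angle $2\pi/3$, and the weight is supported on them. This completes the proof of Theorem \ref{T:three}.

\subsection{\bf Logarithmic projective connections}\label{S:log}
\subsubsection{}
A projective connection with logarithmic poles along the mirrors is given on the sets of an open cover by torsion-free connections $\nabla_i=\nabla^0_i+\Theta_i$. Here $\nabla_i^0$ is the flat connection of an affine chart of $\B\subset\mathbb P(V)$, and
$$\Theta_i=\sum_H\frac{dz_H}{z_H}\otimes A_H+(\text{holomorphic}),$$
where $z_H$ is a local equation of $H$ and $A_H$ is a holomorphic endomorphism of $T\B$. One requires that $\Theta_i-\Theta_j=\varphi_{ij}\otimes{\rm Id}+{\rm Id}\otimes\varphi_{ij}$ for holomorphic $1$-forms $\varphi_{ij}$. For instance, the conical chart $(z_1^\theta,z_2,\dots,z_n)$ gives a residue with eigenvalue $\theta-1$.

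\subsubsection{Proof of Theorem \ref{T:log}}
The residue $A_H|_H$ vanishes on $TH$, because the connection is torsion-free. So it is a holomorphic section over $X_H$ of $\mathcal O\oplus{\rm Hom}(N_H,TH)$, where $N_H$ is the orthogonal complement of $TH$.

Up to a flat unitary factor, the second summand is the quotient of $V_H$ by the tautological bundle. Its curvature is semi-negative, and on each non-zero vector it is negative in some direction. By the maximum principle on the compact curves of \S\ref{S:lattices}, the first component of the residue is constant and the second is zero. So the residue is $\kappa_H$ times the projector onto $N_H$, for a complex valued weight $\kappa$. By Theorem \ref{T:weights}, applied to the real and imaginary parts, it suffices to show that $c(\kappa)=0$.

The local system $\g_{\mathbb C}$ is a polarized variation of Hodge structure of weight $0$, with
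$$F^1=\Omega^1_X,\qquad F^0/F^1={\rm End}(TX),\qquad \g_{\mathbb C}/F^0=TX .$$
Up to sign, the flat connection induces $\varphi\mapsto\varphi\otimes{\rm Id}+{\rm Id}\otimes\varphi$ on $F^1$, and the torsion map on $\Omega^1\otimes{\rm End}(TX)$. Along $H$, the section $P_H^0$ lies in $F^0$ and induces the projector onto $N_H$.

Work on an open cover of $X$. Lift $\Theta_i$ to a logarithmic form $\psi_i$ with values in $F^0$, such that $\psi_i-\sum\kappa_H\,d\log z_H\otimes P^0_H$ is holomorphic. The \v Cech--de Rham cocycle $(\psi_i-\psi_j,d\psi_i)$ is holomorphic and represents $c(\kappa)$, up to a non-zero factor. Since there is no torsion, $d\psi_i$ has values in $F^0$. The $\varphi_{ij}$ form a \v Cech cocycle with values in $F^1$, and after correction by its coboundary the component $\psi_i-\psi_j$ has values in $F^1$. Hence $c(\kappa)$ comes from the step $F^2$ of the filtered de Rham complex.

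For any weight, one can choose local forms $\psi_i$ with values in $F^0$ and with the prescribed polar parts. So the class of any weight comes from $F^1$. This applies to $\overline{c(\kappa)}=c(\bar\kappa)$.

Let $Y\subset X$ be a general complete intersection surface in the minimal compactification. It is smooth and compact, so $H^2(Y,\g_{\mathbb C})$ carries a Hodge structure of weight $2$, by Deligne's theorem \cite[\S2]{Zuc}. Therefore $c(\kappa)|_Y\in F^2\cap\overline{F^1}=0$. By the Lefschetz theorem for quasi-projective varieties \cite{GM}, the restriction $H^2(X,\g_{\mathbb C})\to H^2(Y,\g_{\mathbb C})$ is injective. Hence $c(\kappa)=0$. \qed

\subsection{\bf Divisors which are not mirrors}\label{S:other}
In Theorem \ref{T:main} the mirrors cannot be replaced by arbitrary totally geodesic divisors. An arithmetic ball quotient defined by a hermitian form over a CM field contains infinitely many such divisors, while $H^2(X,\g)$ has finite dimension. By \eqref{E:exact}, the complement of sufficiently many of them has non-zero first cohomology with coefficients in $\g$, whatever $n$ is. To extend Corollary \ref{C:main} to such divisors, one would have to use obstructions of higher order.

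\end{document}
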